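\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
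\newcommand{\End}{\operatorname{End}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title[A fractional Calabi--Yau categorification]{A fractional Calabi--Yau categorification of the representations of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a finite $2$-representation of a simple Lie algebra we build a finite-dimensional algebra by gluing the weight categories along the divided powers of the functors $E_i$. For the minimal categorification of the irreducible module $V(\la)$, we prove that this algebra is twisted fractionally Calabi--Yau of dimension $2\lan\la,\rho^\vee\ran/(h+1)$, where $h$ is the Coxeter number. The twist is trivial when $\la$ is minuscule, and has finite order in positive characteristic. The fundamental representations of $\fsl_{n+1}$ give the algebraic contact category of a disk, and the theorem extends its rotational symmetry to all types and all highest weights.
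\end{abstract}
\maketitle

\section{Introduction}

A representation of a simple Lie algebra $\g$ is categorified by turning its weight spaces into categories and its Chevalley generators into functors $E_i,F_i$. The theory of these $2$-representations was founded by Chuang--Rouquier \cite{CR}, Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou}. Kang--Kashiwara \cite{KK} and Webster \cite{We} proved that each irreducible module $V(\la)$ is categorified by a cyclotomic KLR algebra, which we denote by $\La(\la)$. In this theory there are no morphisms between objects of different weights.

Contact topology supplies categorifications of another kind. Tian \cite{Ti} modelled Honda's contact category of a disk with $2n+4$ marked points by a directed algebra $R_n$, and used it to categorify a Clifford algebra and an integral form of $\mathbf U_q(\fsl(1|1))$. Later work of Cooper \cite{Co}, Honda--Tian \cite{HT} and Dyckerhoff--Jasso--Lekili \cite{DJL} connected this model with bordered Floer theory, with Fukaya categories of symmetric products, and with Iyama's higher Auslander algebras of type $A$ \cite{Iy}. Here the basis objects are linked by morphisms, and the category has a symmetry that the quiver does not show: rotation of the disk, which has order $n+2$ up to shift. The rotation is a shift of the Serre functor, so each block is fractionally Calabi--Yau.

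We show that the second picture is a special case of a construction that applies to the first, and that the rotation exists in general. Let $I$ be the set of nodes of the Dynkin diagram of $\g$, and let $\kk$ be any field. A finite $2$-representation is a finite-dimensional $\kk$-algebra $\La$ on which $E_i$ and $F_i$ act as bimodules; see Definition \ref{2rep}. Part of its structure is a crossing $\tau_{ij}:E_iE_j\to E_jE_i$.

\begin{defn}[Glued algebra]\label{glued}
Choose a total order on $I$. The algebra $C(\La)$ is the quotient of the tensor algebra $T_\La(\bigoplus_{i\in I}E_i)$ by the relations
\begin{align*}
\tau_{ii}(z)&=0 &&\text{for } z\in E_iE_i,\\
\tau_{ji}(z)&=z &&\text{for } z\in E_jE_i \text{ and } i<j.
\end{align*}
\end{defn}

Let $h$ be the Coxeter number of $\g$ and $\rho^\vee$ half the sum of the positive coroots. Put $d_\la=2\lan\la,\rho^\vee\ran$. For a finite-dimensional algebra $C$ let $\Se=C^*\lot_C-$, where $C^*=\Hom_\kk(C,\kk)$. When $C$ is Iwanaga--Gorenstein, $\Se$ is the Serre functor of the category $\perf C$ of perfect complexes.

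\begin{thm}[Main theorem]\label{main}
Let $\la$ be any dominant weight of any simple Lie algebra, and let $C=C(\La(\la))$.
\begin{enumerate}
\item Up to equivalence, $\perf C$ does not depend on the order of $I$. Its Grothendieck group is the integral form of $V(\la)$.
\item The algebra $C$ is Iwanaga--Gorenstein, and it has an automorphism $\theta$ such that
$$\Se^{\,h+1}\cong\theta^*[d_\la].$$
\item If $\la$ is minuscule, then $C$ has finite global dimension and we may take $\theta=\mathrm{id}$. If $\kk$ has positive characteristic, then for every $\la$ we may take $\theta$ of finite order.
\end{enumerate}
\end{thm}

In the language of Herschend--Iyama \cite{HI}, $C$ is twisted fractionally Calabi--Yau of dimension $d_\la/(h+1)$. In both cases of (3) it is fractionally Calabi--Yau. We do not determine whether $\theta$ can be taken of finite order for non-minuscule $\la$ in characteristic zero. Here are some instances of the theorem.
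$$
\begin{array}{c|c|c|c}
\g & V(\la) & \text{rank of } K_0 & d_\la/(h+1)\\ \hline
\fsl_{n+1} & \bigwedge^d\mathbb{C}^{n+1} & \binom{n+1}{d} & d(n+1-d)/(n+2)\\
\mathfrak{so}_{2n} & \text{half-spin} & 2^{n-1} & \binom n2/(2n-1)\\
E_6 & \text{minuscule} & 27 & 16/13\\
E_7 & \text{minuscule} & 56 & 27/19\\
E_8 & \text{adjoint} & 248 & 58/31
\end{array}
$$
The first row consists of the blocks of the contact category (Example \ref{disk}). That case of the theorem was known; see \cite{HI,HT,DJL}. The number $h+1$ also appears in Chapoton's conjectures on incidence algebras of posets \cite{Ch}, and in the results on them by Y{\i}ld{\i}r{\i}m \cite{Yi}, Rognerud \cite{Rog}, Gottesman \cite{Go} and Kleinau \cite{Kl}. We know of no earlier construction of fractionally Calabi--Yau categories from $2$-representations, or for arbitrary highest weights.

The main theorem comes from a statement about all finite $2$-representations. A $\La$-module $M$ gives three $C(\La)$-modules: the induced module $\sP M$, the coinduced module $\sI M$, and the module $\sS M$ on which all $E_i$ act by zero. Call an order on $I$ \emph{bipartite} if one color class of the Dynkin diagram precedes the other.

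\begin{thm}\label{rotation}
Let $\La$ be a finite $2$-representation and choose a bipartite order. There are an autoequivalence $\cR$ of $\perf C(\La)$ and a weight-preserving autoequivalence $\Phi$ of $\perf\La$ such that
$$\cR\sP\cong\sI,\qquad \cR^{h+1}\sP\cong\sP\Phi,\qquad \Phi E_i\cong E_i\Phi,\qquad \Phi F_i\cong F_i\Phi.$$
\end{thm}

The functor $\cR$ takes the place of the rotation. It is a product of two reflection functors, in the spirit of Bernstein--Gelfand--Ponomarev \cite{BGP}. Alternating reflections permute the three families of modules:
$$\sP\ \xrightarrow{\ 2\text{ reflections}\ }\ \sI\ \xrightarrow{\ h\text{ reflections}\ }\ \sS\ \xrightarrow{\ h\text{ reflections}\ }\ \sP .$$
This accounts for the period $h+1$. For the two-dimensional representation of $\fsl_2$, the resulting symmetry of order three rotates the bypass triangle.

The last two arrows rest on a vanishing theorem for $\fsl_2$. It concerns variants of the Rickard complexes of \cite{CR}, which Hogancamp--Rose--Wedrich \cite{HRW} studied for singular Soergel bimodules under the name of shifted Rickard complexes. The commutation rules in Proposition \ref{half} are counterparts of those proved in simply-laced type by Halacheva--Licata--Losev--Yacobi \cite{HLLY}. We were also guided by the Stokes data of the Airy connection of a reductive group, which has slope $(h+1)/h$; see \cite{HJ}. Our proofs do not depend on \cite{HRW,HLLY,HJ}.

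\vspace{.3cm}
\noindent{\bf Organization:}
Section 2 describes the glued algebra and its modules. Section 3 constructs the reflection functors. Section 4 proves the vanishing theorem, which controls how reflections move weights. Theorem \ref{rotation} is proved in Section 5 and Theorem \ref{main} in Section 6.

\section{The algebra $C(\La)$}

\subsection{Finite $2$-representations}
Let $\al_i$ be the simple roots and $(a_{ij})$ the Cartan matrix. For $J\subset I$ let $Q_+^J$ be the monoid generated by the $\al_j$ with $j\in J$, and put $Q_+=Q_+^I$. We use the $2$-category of \cite{KL} and forget its grading. This is the $2$-category of \cite[Section 1]{BHLW} with $t_{ij}=1$ and $s_{ij}^{pq}=0$. By \cite{Br} it agrees with that of \cite{Rou}.

\begin{defn}[Finite $2$-representation]\label{2rep}
A \emph{finite $2$-representation} consists of a finite-dimensional algebra $\La=\prod_\mu\La_\mu$, with factors indexed by weights, and a $\kk$-linear $2$-functor from this $2$-category to finite-dimensional bimodules that sends $\mu$ to $\La_\mu$.
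\end{defn}

We write $1_\mu$ for the unit of $\La_\mu$, and $YZ$ for $Y\ot_\La Z$. A module or complex $M$ \emph{has weight} $\mu$ if $M=1_\mu M$. We need only the following relations.

\begin{enumerate}
\item[(K1)] $E_i$ raises weights by $\al_i$, and $F_i$ is both left and right dual to $E_i$. In particular both are projective as left and as right modules.
\item[(K2)] There are bimodule maps $x_i:E_i\to E_i$ and $\tau_{ij}:E_iE_j\to E_jE_i$. The maps $x_i,\tau_{ii}$ define an action of the nilHecke algebra $H_a$ on $E_i^a$. For $i\ne j$, the map $\tau_{ij}$ commutes with $x_i$ and $x_j$. The braid relation holds on $E_iE_jE_l$ unless $i=l$ and $a_{ij}<0$. If $a_{ij}=0$ then $\tau_{ji}\tau_{ij}=1$.
\item[(K3)] The left and right mates of $x_i$ agree, and so do those of $\tau_{ij}$. For $i\neq j$, the mate $E_jF_i\to F_iE_j$ of $\tau_{ij}$ is inverse to the mate $F_iE_j\to E_jF_i$ of $\tau_{ji}$.
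\item[(K4)] Let $n=\lan\mu,\al_i^\vee\ran$. Then $E_iF_i1_\mu\cong F_iE_i1_\mu\oplus\La_\mu^{n}$ if $n\geq0$, and $F_iE_i1_\mu\cong E_iF_i1_\mu\oplus\La_\mu^{-n}$ if $n\le0$.
\end{enumerate}

\begin{thm}[\cite{KK,We}]\label{cyclotomic}
The cyclotomic KLR algebra $\La=\La(\la)$ is a finite $2$-representation, defined over the prime field, and $K_0(\perf\La)$ is the integral form of $V(\la)$. We have $\La_\la=\kk$. As a left module, $\La$ is the direct sum of the modules $F_{i_1}\cdots F_{i_n}\kk$ over all finite sequences in $I$.
\end{thm}

By (K1), the functor $M\mapsto\Hom_\La(F_{i_1}\cdots F_{i_n}\kk,M)^*$ is represented by $F_{i_1}\cdots F_{i_n}\kk$. Hence $\La(\la)_\mu^*\cong\La(\la)_\mu$ as left modules, and $\La(\la)$ is self-injective.

\subsection{Divided powers}\label{divided}
Let $\Pol_a=\kk[x_1,\dots,x_a]$, and let $\Sym_a$ be its subring of symmetric polynomials. Then $H_a=\End_{\Sym_a}(\Pol_a)$ is generated by the $x_r$ and the divided differences $\partial_r$. We number the factors of $E_i^a$ from the right; up to sign, $\partial_r$ acts as a crossing. The $\partial_r$ generate the nilCoxeter algebra $N_a$, which has basis $\{\partial_w\}_{w\in S_a}$.

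Every $H_a$-module has the form $Y=\Pol_a\ot_{\Sym_a}Y_0$. The Schubert basis shows that $\Pol_a$ is free of rank one over $N_a\ot\Sym_a$. Therefore
\begin{equation}\label{free}
Y\cong N_a\ot_\kk Y_0\quad\text{as an $N_a$-module.}
\end{equation}
Define
$$E_i^{(a)}=E_i^a\Big/\sum_r\partial_rE_i^a,\qquad\qquad E_i^{\lan a\ran}=\bigcap_r\ker\partial_r\subset E_i^a.$$
Let $w$ be the longest permutation and $x^\delta=x_1^{a-1}\cdots x_{a-1}$. By \eqref{free}, these two bimodules are the summands of $E_i^a$ cut out by the idempotents $x^\delta\partial_w$ and $\partial_wx^\delta$.

For an ordered subset $J\subset I$, let $C_J$ be the algebra of Definition \ref{glued} formed with the nodes in $J$ only. For a single node we get $C_i=\bigoplus_aE_i^{(a)}$.

\begin{lemma}\label{pbw}
If $J=\{j_1<\dots<j_r\}$, then multiplication $C_{j_1}\cdots C_{j_r}\to C_J$ is an isomorphism of $\La$-bimodules.
\end{lemma}

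\begin{proof}
For $i<j$, compose $ab$ crossings $\tau_{ji}$ to get a map $E_j^bE_i^a\to E_i^aE_j^b$. By (K2) it commutes with $H_a$ and $H_b$, so it descends to a map $C_jC_i\to C_iC_j$. These maps are compatible with the products of $C_i$ and $C_j$ by construction. For three distinct nodes they satisfy the braid relation. Hence sorting the factors with these maps defines an associative product on $C_{j_1}\cdots C_{j_r}$.

The relations of $C_J$ hold in this algebra. The resulting homomorphism from $C_J$ is left inverse to the multiplication map. The multiplication map is also surjective, because the relations sort any word.
\end{proof}

Thus $C_J$ is finite-dimensional and projective over $\La$ on both sides. It is graded by $Q_+^J$, with $\La$ in degree $0$ and $E_j$ in degree $\al_j$.

\subsection{Three families of modules}
In this subsection $C=C_J$. The functors
$$\sP M=CM,\qquad \sS M=M,\qquad \sI M=\Hom_\La(C,M)$$
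are exact, and we apply them to complexes. The \emph{support} $\supp Z$ of a complex $Z$ is the set of $\mu$ such that $1_\mu Z$ is not acyclic. Morphisms between complexes are taken in the derived category, and $\Hom^*$ includes all shifts.

\begin{lemma}\label{directed}
Let $Z,Z'$ be bounded complexes of finite-dimensional $C$-modules.
\begin{enumerate}
\item $Z$ has a finite filtration with quotients $\sS(1_\mu Z)$. It is perfect if and only if it is perfect over $\La$. Each of $\sP\La$, $\sS\La$, $\sI\La$ generates $\perf C$ as a thick subcategory.
\item If $\Hom^*(Z,Z')\neq0$, then $\nu-\mu\in Q_+^J$ for some $\mu\in\supp Z$ and $\nu\in\supp Z'$.
\item $\sP$ and $\sS$ are fully faithful on each $\perf\La_\mu$. If $M$ has weight $\mu$ and $N$ has weight $\mu+\al_j$, with $j\in J$, then naturally
$$\Hom(\sP N,\sP M)\cong\Hom(N,E_jM),\qquad\Hom(\sS M,\sS N[1])\cong\Hom(E_jM,N).$$
\item If $\supp Z\subset\{\mu\}$, then $Z\cong\sS(1_\mu Z)$ naturally. If $Z$ is perfect and $\Hom^*(Z,\sS N)=0$ for all perfect $N$ of weight different from $\mu$, then the natural map $\sP(1_\mu Z)\to Z$ is an isomorphism.
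\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter by weights. The kernel of $\sP\La_\mu\to\sS\La_\mu$ is $\La$-projective and has weights above $\mu$. The cokernel of $\sS\La_\mu\to\sI\La_\mu$ is $\La$-projective and has weights below $\mu$. The claims follow by induction on the finite set of weights.

(2) If $M$ has weight $\mu$, then $\sS M$ has a resolution by projectives $\sP M'$, where each $M'$ has weights in $\mu+Q^J_+$. Now use the filtration in (1).

(3) The claims about $\sP$ follow by adjunction. For $\sS$, use the exact sequence $0\to C_{>0}M\to\sP M\to\sS M\to0$. By (2), the first term has no morphisms to $\sS N$ when $N$ has weight $\mu$. When $N$ has weight $\mu+\al_j$, the middle term has none, and in the first term only the quotient $\sS(E_jM)$ contributes.

(4) For the first claim, let $Z''\subset Z$ be the sum of the components with weights in $\mu+Q_+$. Both $Z''\to Z$ and $Z''\to\sS(1_\mu Z)$ are quasi-isomorphisms. For the second, take $Z$ to be a minimal complex of projectives. Then $\La\ot_CZ$ is also minimal, and $\Hom^*(Z,\sS N)=\Hom^*(\La\ot_CZ,N)$. So $\La\ot_CZ$ has weight $\mu$, and all terms of $Z$ are induced from weight $\mu$.
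\end{proof}

\subsection{Minuscule weights}\label{minuscule}
Suppose that $\la$ is minuscule, so that $|\lan\mu,\al_i^\vee\ran|\le1$ for all weights $\mu$ of $V(\la)$. By (K4), each nonzero $E_i1_\mu$ is invertible. Hence each nonzero $\La(\la)_\mu$ is Morita equivalent to $\kk$. The quiver of $C(\La(\la))$ is the crystal graph, with an arrow $\mu\to\mu+\al_i$ labelled $i$ whenever $\lan\mu,\al_i^\vee\ran=-1$.

If two arrows labelled $i\ne j$ leave $\mu$, then $\lan\mu+\al_i,\al_j^\vee\ran\geq-1$ forces $a_{ij}=0$, and the arrows complete to a square. So the relations are as follows. Every such square commutes. For adjacent nodes $i<j$, an $i$-arrow followed by a $j$-arrow is zero.

\begin{example}[The contact category of a disk]\label{disk}
Let $\g=\fsl_{n+1}$ and $V(\la)=\bigwedge^d\mathbb{C}^{n+1}$. The vertices are the $d$-element subsets of $\{0,\dots,n\}$, and an arrow labelled $s$ replaces $s$ by $s+1$. Order the labels decreasingly. The zero relations are then the paths that move $s+1$ to $s+2$ and afterwards $s$ to $s+1$. This is a higher Auslander algebra of type $A$ \cite{Iy}.

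Over $\mathbb{F}_2$, the product of these algebras for $0\le d\le n+1$ is derived equivalent to Tian's algebra $R_n$. Indeed, by \cite{DJL} and \cite{Co} they are the bordered Floer algebras \cite{Za} of two arc systems on the same disk. We will not use this equivalence.
\end{example}

\section{Reflection functors}

Let $I=J\sqcup J'$, with a total order on each part, and put $A=C_J$ and $B=C_{J'}$. Let $C$ be the glued algebra for the order in which $J$ comes first, and $C'$ the one in which $J'$ comes first. By Lemma \ref{pbw},
$$C=AB,\qquad C'=BA.$$
Their products are determined by maps $\beta:BA\to AB$ and $\beta':AB\to BA$, each of which crosses all strands of one factor over all strands of the other.

\subsection{The $(C',C)$-bimodule $X$}
The bimodule $A$ and its product are built from the $E_j$ using only $x$ and $\tau$. By (K3), its left and right duals are the same $\La$-bimodule $\om$, with the same coproduct and counit $\epsilon:\om\to\La$. Following the coproduct by the evaluation $A\om\to\La$ or $\om A\to\La$ gives a left and a right action of $A$ on $\om$. They commute by coassociativity. For any $\La$-module $M$, the two dualities give isomorphisms of left $A$-modules
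\begin{equation}\label{dual}
\om M\cong\Hom_\La(A,M),\qquad AM\cong\Hom_\La(\om,M).
\end{equation}

Let $\sigma:B\om\to\om B$ be the mate of $\beta'$, and let $\sigma':\om B\to B\om$ be the mate of $\beta$. On words in the $E$'s and $F$'s, these mates are composites of the sideways crossings in (K3). They commute with the idempotents that define $B$ and $\om$. Hence $\sigma'=\sigma^{-1}$.

\begin{prop}\label{X}
There is a $(C',C)$-bimodule $X$ such that
\begin{align*}
X&\cong C'\ot_A\om &&\text{as a $(C',A)$-bimodule,}\\
X&\cong \Hom_B(C',B) &&\text{as a $(C',B)$-bimodule,}\\
X&\cong \om\ot_AC &&\text{as an $(A,C)$-bimodule.}
\end{align*}
\end{prop}

\begin{proof}
We have $C'\ot_A\om=B\om$, while both $\Hom_B(C',B)=\Hom_\La(A,B)$ and $\om\ot_AC$ equal $\om B$. The $B$-linear map $1\ot\epsilon:B\om\to B$ is adjoint to the $C'$-linear map
$$C'\ot_A\om\to\Hom_B(C',B),\qquad \xi\mapsto\big(c\mapsto(1\ot\epsilon)(c\xi)\big).$$
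Taking $c\in A$ shows that this map is $\sigma$. So $\sigma$ is left $C'$-linear. By the mirror argument, $\sigma':\om\ot_AC\to\Hom_{B^{\mathrm{op}}}(C,B)=B\om$ is right $C$-linear. Here $A$ acts on $B\om$ through the factor $\om$.

Identify $B\om$ with $\om B$ by $\sigma$, and call the result $X$. It has a left action of $C'$ and a right action of $C$. The left action commutes with the right action of $A$ because $X=C'\ot_A\om$. It commutes with the right action of $B$ because $X=\Hom_B(C',B)$. Since $A$ and $B$ generate $C$, the two actions commute.
\end{proof}

\subsection{The functor $\Sigma_J$}

\begin{defn}[Reflection functor]
Let $\Sigma_J=X\lot_C-:\D(C)\to\D(C')$.
\end{defn}

\begin{prop}\label{reflection}
The functor $\Sigma_J$ is an equivalence, and it has the following properties.
\begin{enumerate}
\item As complexes of $A$-modules, $\Sigma_JZ\cong\om\lot_AZ$ and $\Sigma_J^{-1}Z'\cong\RHom_A(\om,Z')$.
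\item $\Sigma_J(C\ot_BN)\cong\Hom_B(C',N)$ for any complex $N$ of $B$-modules.
\item $\Sigma_{J'}\Sigma_J\sP\cong\sI$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{directed}(1), $\om=\Hom_\La(A,\La)$ is perfect over $A$ and generates $\perf A$. Since $C'$ is a projective right $A$-module, $X=C'\lot_A\om$ is perfect over $C'$ and generates $\perf C'$. By adjunction and \eqref{dual},
$$\RHom_{C'}(X,X)\cong\RHom_A(\om,\om B)\cong\RHom_\La(\om,B)\cong AB.$$
Right multiplication by $a\ot b\in C$ corresponds to the map $w\mapsto\epsilon(wa)b$ from $\om$ to $B$, and hence to $a\ot b\in AB$. So the right action identifies $C$ with the derived endomorphisms of $X$. Therefore $\Sigma_J$ is an equivalence \cite{Ri}.

Properties (1) and (2) follow from Proposition \ref{X}, because $C$ is projective as a left $A$-module and as a right $B$-module, and $C'$ is projective as a left $B$-module. Finally, $\Sigma_J\sP M=C'\ot_A\om M$. By (2) with $J$ and $J'$ exchanged, $\Sigma_{J'}$ sends this to $\Hom_A(C,\Hom_\La(A,M))=\sI M$.
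\end{proof}

\begin{cor}\label{orders}
The glued algebras for any two orders of $I$ are connected by a sequence of reflection functors.
\end{cor}

\begin{proof}
Exchanging two consecutive nodes with $a_{ij}=0$ does not change the algebra, since $\tau_{ij}=\tau_{ji}^{-1}$. Reflection functors permute the order cyclically. On a tree these two moves connect all orders \cite[Ch.~V, \S6.1]{Bou}.
\end{proof}

\section{A vanishing theorem for $\fsl_2$}

Until Section \ref{supports} we fix one node $i$ and drop it from the notation. Put $A=C_i$, and let $\sP,\sS,\sI$ take values in $A$-modules.

\begin{prop}\label{vanishing}
Let $M$ and $L$ be bounded complexes of finite-dimensional $\La$-modules, of weights $\mu$ and $\nu$.
\begin{enumerate}
\item If $\lan\mu+\nu,\al^\vee\ran<0$, then $\RHom_A(\sS M,\sP L)=0$.
\item If $\lan\mu+\nu,\al^\vee\ran>0$, then $\RHom_A(\sI L,\sS M)=0$.
\end{enumerate}
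\end{prop}

We reduce this to the exactness of a complex built from cyclotomic nilHecke algebras, and then write down a contracting homotopy.

\subsection{The Koszul resolution}

\begin{lemma}\label{koszul}
The inclusions $E^{\lan b\ran}\subset EE^{\lan b-1\ran}$ and the product of $A$ define an exact sequence
$$\cdots\to AE^{\lan2\ran}\to AE^{\lan1\ran}\to A\to\La\to0.$$
\end{lemma}

\begin{proof}
Fix a degree $n\geq1$. The term $E^{(n-b)}E^{\lan b\ran}$ is obtained from $E^n$ by taking the common kernel of the $\partial_r$ with $r<b$, and dividing by the images of those with $r>b$. By \eqref{free} we may replace $E^n$ by $N_n$. In $N_n$, the kernel and the image of $\partial_r$ are both spanned by the $\partial_w$ such that $r$ is a left descent of $w$.

For $0\le b<n$, let $D_b$ be the span of the $\partial_w$ with left descent set $\{1,\dots,b\}$, and put $D_{-1}=D_n=0$. The $b$-th term is $D_b\oplus D_{b-1}$. The differential is zero on $D_b$ and the identity on $D_{b-1}$.
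\end{proof}

\subsection{The complex $\cH$}
Let $\cO$ be a commutative $\kk$-algebra and $p(x)=\prod_{u=1}^m(x-t_u)$ with $t_u\in\cO$. Put $H_j^p=(\cO\ot H_j)/(p(x_1))$. We recall the standard description of these algebras for $0\le j\le m$; see \cite[Section 3]{CR} and \cite{Rou}. Let $G_j$ be the quotient of $\cO\ot\Sym_j$ by the relations saying that $\prod_r(x-x_r)$ divides $p(x)$. It is a free $\cO$-module of rank $\binom mj$, and
$$H_j^p\cong\End_{G_j}(G_j\ot_{\Sym_j}\Pol_j).$$
The natural maps $H_j^p\to H_{j+1}^p$ are injective for $j<m$.

\begin{defn}[Complex $\cH$]
Fix $k,l\geq0$. For $\max(k,l)\le j\le m$ let
$$\cH^j=H_j^p\Big/\Big(\sum_{l<r<j}\partial_rH_j^p+\sum_{k<r<j}H_j^p\partial_r\Big).$$
The differential $d$ is induced by the maps $H_j^p\to H_{j+1}^p$.
\end{defn}

\begin{lemma}\label{homotopy}
If $k+l<m$, then $\cH$ is contractible as a complex of $\cO$-modules.
\end{lemma}

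\begin{proof}
The construction commutes with base change, so we may assume that $\cO=\kk[t_1,\dots,t_m]$ is a polynomial ring.

We first describe $\cH^j$ as a space of functions. Let $S_{j-k}$ permute $x_{k+1},\dots,x_j$, and put $G_j^k=G_j\ot_{\Sym_j}\Pol_j^{S_{j-k}}$. Restrict an operator in $H_j^p$ to $G_j^k$, and follow it by the longest divided difference in $x_{l+1},\dots,x_j$. By Section \ref{divided}, this identifies $\cH^j$ with $\Hom_{G_j}(G_j^k,G_j^l)$.

Over the fraction field of $\cO$, the ring $G_j$ becomes the ring of functions on the $j$-element subsets $W\subset\{1,\dots,m\}$. Likewise $G_j^k$ becomes the ring of functions on pairs $(y,W)$, where $y$ is a $k$-tuple of distinct elements of $W$. The extension $G_j\subset G_j^k$ is free and Frobenius, by Poincar\'e duality for flag bundles. Its trace is
$$f\mapsto\sum_y\frac{f(y,W)}{e(y,W)},\qquad e(y,W)=\prod_{a<b}(t_{y_a}-t_{y_b})\prod_a\prod_{u\in W\setminus y}(t_{y_a}-t_u).$$
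Hence $\cH^j\cong G_j^k\ot_{G_j}G_j^l$. This is a free $\cO$-module, so it embeds in its localization. Its elements are the functions $\kappa(y,z,W)$, where $z$ is an $l$-tuple of distinct elements of $W$, that are given by a polynomial over $\cO$ in the $t_{y_a}$, the $t_{z_b}$ and the elementary symmetric functions of $(t_u)_{u\in W}$. The operator corresponding to $\kappa$ is
$$f\mapsto\sum_y\kappa(y,z,W)f(y,W)/e(y,W).$$

The differential extends an operator linearly in $x_{j+1}$ and composes it with $\partial_{l+1}\cdots\partial_j$. Up to sign, this last operator sums over the possible values $t_i$ of $x_{j+1}$, for $i\in W\setminus z$, with denominator $\prod_{u\in W\setminus(z\cup i)}(t_i-t_u)$. Moreover, for $i\in W\setminus y$,
$$e(y,W)/e(y,W\setminus i)=\prod_a(t_{y_a}-t_i).$$
Fix $y,z$, omit them from the notation, and put $g(x)=\prod_a(x-t_{y_a})\prod_b(x-t_{z_b})$. Up to a sign that depends only on $j$, and which we discard, we get
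$$(d\kappa)(W)=\sum_{i\in W}\frac{g(t_i)\,\kappa(W\setminus i)}{\prod_{u\in W\setminus i}(t_i-t_u)}.$$
The terms with $i\in y\cup z$ are read as zero, in agreement with $g(t_i)=0$.

Let $q=m-1-k-l\geq0$, and define $\eta:\cH^{j+1}\to\cH^j$ by
$$(\eta\kappa)(W)=\sum_{i\notin W}\frac{t_i^{\,q}\,\kappa(W\cup i)}{\prod_{u\notin W\cup i}(t_i-t_u)}.$$
To see that $\eta\kappa$ lies in $\cH^j$, expand the numerator in powers of $t_i$. For each power the sum is zero or a complete symmetric function of $(t_u)_{u\notin W}$. This is a polynomial over $\cO$ in the elementary symmetric functions of $(t_u)_{u\in W}$.

Now compute $(d\eta\kappa+\eta d\kappa)(W)$. For $i\in W$ and $i'\notin W$, the value $\kappa(W\cup i'\setminus i)$ occurs once in each summand. The two coefficients agree, except that one has the factor $1/(t_{i'}-t_i)$ where the other has $1/(t_i-t_{i'})$. So these terms cancel. What remains is
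$$\kappa(W)\sum_{i=1}^m\frac{t_i^{\,q}\,g(t_i)}{\prod_{u\neq i}(t_i-t_u)}.$$
Since $x^qg(x)$ is monic of degree $m-1$, Lagrange interpolation shows that the sum is $1$. Thus $d\eta+\eta d=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
(1) We may assume that $\kk$ is algebraically closed and that $\mu-\nu\in\Z\al$. By Lemma \ref{koszul}, $\RHom_A(\sS M,\sP L)$ is the total complex of the terms $\RHom_\La(E^{\lan b\ran}M,E^{(a)}L)$ with $\mu+b\al=\nu+a\al$. By adjunction it equals $\RHom_\La(\cK M,L)$, where $\cK$ is a bounded complex of $(\La_\nu,\La_\mu)$-bimodules whose terms are summands of the $F^aE^b1_\mu$. We show that $\cK M$ is acyclic, following the reduction to lowest weight objects in \cite{CR}.

First let $M=E^kN$, where $N$ is a simple module with $FN=0$. By (K4), the weight of $N$ pairs with $\al^\vee$ to $-m$ for some $m\geq0$. By (K4), induction and the Krull--Schmidt theorem,
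\begin{equation}\label{FE}
FE^jN\cong(E^{j-1}N)^{\oplus j(m-j+1)}\qquad(1\le j\le m+1).
\end{equation}
So $E^{m+1}N=0$, and $\dim\End(E^jN)=(j!)^2\binom mj$ for $j\le m$. In particular the endomorphism $x$ of $EN$ satisfies a monic polynomial $p$ of degree $m$. The map $H_m^p\to\End(E^mN)$ is injective, because $H_m^p$ is a matrix algebra over $\kk$. Hence every map $H_j^p\to\End(E^jN)$ is injective, and it is bijective by counting dimensions.

Write $\nu$ as the weight of $N$ plus $l\al$. The hypothesis says that $k+l<m$. By \eqref{FE}, the complex $\cK M$ is zero if $l<0$. Otherwise its terms are summands of sums of copies of $E^lN$. Applying $\Hom_\La(-,E^lN)$ termwise gives the complex with terms
$$\Hom_\La\big(E^{\lan j-k\ran}E^kN,\ E^{(j-l)}E^lN\big),$$
whose differential is induced by $f\mapsto Ef$. This is $\cH$. It is a bounded complex of projective $\End(E^lN)$-modules, and it is exact by Lemma \ref{homotopy}. So it is split exact, and $\cK M$ is contractible.

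Now let $M$ be arbitrary, and put $Z=\RHom_\La(\cK,\cK M)$. This is a bounded complex of $\La$-modules. For all $k$ and $N$ as above,
$$\Hom^*(N,F^kZ)=\Hom^*(\cK E^kN,\cK M)=0.$$
Suppose that $Z$ is not acyclic, and take the largest $k$ such that $F^kZ$ is not acyclic. A simple submodule $N$ of its lowest nonzero cohomology satisfies $FN=0$ and $\Hom^*(N,F^kZ)\ne0$, a contradiction. So $Z$ is acyclic, and $\Hom(\cK M,\cK M)=\Hom(M,Z)=0$.

(2) The proof of (1) used only biadjointness, the nilHecke action and (K4). These also hold for the functors $-\ot_\La E$ and $-\ot_\La F$ on right modules, once we negate all weights and the crossing. Since $(\sI L)^*=L^*\ot_\La A$, taking $\kk$-linear duals turns (2) into (1) for right modules.
\end{proof}

\subsection{Supports of reflected complexes}\label{supports}

\begin{cor}\label{estimate}
Let $J$ consist of pairwise non-adjacent nodes, and let $s_J$ be the product of the corresponding simple reflections. For every perfect complex $Z$,
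$$\supp\Sigma_J^{\pm1}Z\ \subset\ s_J(\supp Z)\pm Q_+^J.$$
\end{cor}

\begin{proof}
Let $A=C_J$. By Proposition \ref{reflection}(1) and Lemma \ref{directed}(1), it suffices to treat $\om\lot_A\sS M$ and $\RHom_A(\om,\sS M)$, where $M$ has weight $\mu$. For $L$ of weight $\nu$, \eqref{dual} gives
\begin{align*}
\RHom_\La(\om\lot_A\sS M,L)&\cong\RHom_A(\sS M,AL),\\
\RHom_\La(L,\RHom_A(\om,\sS M))&\cong\RHom_A(\om L,\sS M).
\end{align*}
Both vanish unless $\nu=s_J\mu+\sum_{j\in J}c_j\al_j$ with $c_j\in\Z$. In that case $2c_j=\lan\mu+\nu,\al_j^\vee\ran$.

Suppose that $c_j<0$ for some $j$. Since the nodes of $J$ are not adjacent, $A=C_jC_{J\setminus j}=C_{J\setminus j}C_j$, and $C_{J\setminus j}$ does not change the pairing of a weight with $\al_j^\vee$. Adjunction and Proposition \ref{vanishing}(1) give
$$\RHom_A(A\ot_{C_j}\sS M,\,AL)\cong\RHom_{C_j}(\sS M,\,C_jC_{J\setminus j}L)=0.$$
The kernel of $A\ot_{C_j}\sS M\to\sS M$ is filtered by complexes $\sS M'$ of higher weight and with the same pairing with $\al_j^\vee$. By descending induction on $\mu$, we get $\RHom_A(\sS M,AL)=0$. The same argument for right modules shows, after taking duals, that $\RHom_A(\om L,\sS M)=0$ if some $c_j>0$.
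\end{proof}

\section{The rotation functor}

\subsection{The half turn $\Theta$}
Let $I_0,I_1$ be the color classes of the Dynkin diagram, with $I_0$ first in the chosen order. For $\fsl_2$ one of them is empty. For $t\in\Z$ put $J_t=I_{t\bmod2}$, and let $C^t$ be the glued algebra in which $J_t$ comes first. Write $s_t=s_{J_t}$ and $\Sigma_t=\Sigma_{J_t}:\perf C^t\to\perf C^{t+1}$.

For every $t$, the product $s_{t+h-1}\cdots s_t$ gives a reduced expression for the longest element $w_0$ of the Weyl group \cite[Ch.~V, \S6, Ex.~2]{Bou}. Hence, for $t\le v\le u<t+h$ and $j\in J_v$,
\begin{equation}\label{positive}
s_u\cdots s_{v+1}\al_j\quad\text{and}\quad s_t\cdots s_{v-1}\al_j\quad\text{are positive roots.}
\end{equation}

\begin{defn}[Rotation and half turn]
Let $\cR=\Sigma_1\Sigma_0$ and $\Theta_t=\Sigma_{t+h-1}\cdots\Sigma_t$. For $M\in\perf\La_\mu$ let
$$T_tM=1_{w_0\mu}\Theta_t\sS M\in\perf\La_{w_0\mu}.$$
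\end{defn}

We omit $t$ when it is fixed. By Corollary \ref{estimate} and \eqref{positive},
\begin{equation}\label{halfsupp}
\supp\Theta^{\pm1}Z\ \subset\ w_0(\supp Z)\pm Q_+.
\end{equation}
Define $i^*$ by $\al_{i^*}=-w_0\al_i$.

\begin{prop}\label{half}
The functor $T$ is an autoequivalence of $\perf\La$, and
$$\Theta\sS\cong\sP T,\qquad\Theta\sI\cong\sS T,\qquad TF_i\cong E_{i^*}T[1],\qquad TE_i\cong F_{i^*}T[-1].$$
\end{prop}

\begin{proof}
Let $M$ and $N$ be perfect of weights $\mu$ and $\nu$, and suppose that
$$\Hom^*(\Theta\sS M,\sS N)=\Hom^*(\sS M,\Theta^{-1}\sS N)$$
is nonzero. Apply Lemma \ref{directed}(2) and \eqref{halfsupp} to both sides. The left side gives $\nu\in w_0\mu+Q_+$. The right side gives $w_0\nu\in\mu+Q_+$, that is, $\nu\in w_0\mu-Q_+$. So $\nu=w_0\mu$, and Lemma \ref{directed}(4) gives $\Theta\sS M\cong\sP TM$.

By Lemma \ref{directed}(3), $T$ is fully faithful. The object $\sP T\La\cong\Theta\sS\La$ generates $\perf C^{t+h}$. Applying $\La\lot_{C^{t+h}}-$ shows that $T\La$ generates $\perf\La$. Thus $T$ is an equivalence.

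Next, $\sI M$ is supported in $\mu-Q_+$, so $\Theta\sI M$ is supported in $w_0\mu+Q_+$. Its cohomology in weight $\nu$ is
$$\Hom^*(\sP\La_\nu,\Theta\sI M)=\Hom^*_\La(1_\mu\Theta^{-1}\sP\La_\nu,M).$$
Since $\Theta^{-1}\sP\La_\nu$ is supported in $w_0\nu-Q_+$, this vanishes unless $\nu\in w_0\mu-Q_+$. So $\Theta\sI M$ is supported in $\{w_0\mu\}$. The cone of $\sS M\to\sI M$ has weights strictly below $\mu$, so its image under $\Theta$ is acyclic in weight $w_0\mu$. By Lemma \ref{directed}(4), $\Theta\sI M\cong\sS TM$.

Finally, let $\nu=\mu+\al_i$, so that $w_0\mu=w_0\nu+\al_{i^*}$. By Lemma \ref{directed}(3), there are natural isomorphisms
\begin{align*}
\Hom(E_iM,N)&\cong\Hom(\sS M,\sS N[1])\\
&\cong\Hom(\sP TM,\sP TN[1])\cong\Hom(TM,E_{i^*}TN[1]).
\end{align*}
The first space is isomorphic both to $\Hom(TM,TF_iN)$ and to $\Hom(TE_iM,TN)$. The last is isomorphic to $\Hom(F_{i^*}TM[-1],TN)$. The remaining claims follow from Yoneda's lemma.
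\end{proof}

\subsection{The full turn}

\begin{proof}[Proof of Theorem \ref{rotation}]
Proposition \ref{reflection}(3) gives $\cR\sP\cong\sI$. All our functors depend only on the parity of $t$, so $\cR^{h+1}=\Theta_h\Theta_0\cR$. By Proposition \ref{half},
$$\cR^{h+1}\sP\cong\Theta_h\Theta_0\sI\cong\Theta_h\sS T_0\cong\sP T_hT_0.$$
Put $\Phi=T_hT_0$. It preserves weights, and applying the commutation rules twice shows that it commutes with $E_i$ and $F_i$.
\end{proof}

\begin{rmk}
For a single node $i$ and $\nu=s_i\mu$, the complex $\cK$ of Section 4 is the Rickard complex of \cite{CR}. So $T$ plays the role of the half twist in the braid group, and $\Phi$ that of the full twist. The proof uses no braid relations between Rickard complexes.
\end{rmk}

\section{The Calabi--Yau property}

In this section $\La=\La(\la)$, and $\kk$ also denotes the simple module of weight $\la$.

\subsection{The functor $\Phi$ for the minimal categorification}

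\begin{lemma}\label{degree}
For every $t$, the cohomology of $T_t\kk$ is concentrated in degree $0$.
\end{lemma}

\begin{proof}
For $t\le u\le t+h$ put $Z_u=\Sigma_{u-1}\cdots\Sigma_t\sS\kk$ and $\la_u=s_{u-1}\cdots s_t\la$. We show by induction that $M_u=1_{\la_u}Z_u$ is concentrated in degree $0$. This is clear for $u=t$.

Let $u<t+h$. By Corollary \ref{estimate}, each weight in $\supp Z_u$ has the form $\la_u+\gamma$, where $\gamma$ is a sum of roots $s_{u-1}\cdots s_{v+1}\al_j$ with $t\le v<u$ and $j\in J_v$. By \eqref{positive}, $s_u\gamma\in Q_+$. So the weights with $\gamma\neq0$ contribute nothing to weight $\la_{u+1}$ of $Z_{u+1}$. With $A=C_{J_u}$, this gives
$$M_{u+1}\cong1_{\la_{u+1}}\om\lot_A\sS M_u.$$
For $j\in J_u$, the weight $\la_u+\al_j$ is conjugate to $\la+s_t\cdots s_{u-1}\al_j$. By \eqref{positive}, it is not a weight of $V(\la)$. Hence $\sS M_u=AM_u$, and $M_{u+1}\cong1_{\la_{u+1}}\om M_u$ is concentrated in degree $0$.
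\end{proof}

\begin{prop}\label{shift}
$\Phi(\La_\mu)\cong\La_\mu[d_\la]$ for all $\mu$.
\end{prop}

\begin{proof}
By Lemma \ref{degree}, $T_0\kk$ is a module of weight $w_0\la$. It is perfect and $\La$ is self-injective, so it is projective. It is therefore a summand of a sum of modules $F_{i_1}\cdots F_{i_n}\kk$ with $n=\lan\la-w_0\la,\rho^\vee\ran=d_\la$. By Proposition \ref{half} and Lemma \ref{degree},
$$T_hF_{i_1}\cdots F_{i_n}\kk\cong E_{i_1^*}\cdots E_{i_n^*}T_h\kk[n]$$
is concentrated in degree $-d_\la$. Hence so is $\Phi\kk$. Since $\Phi$ is an autoequivalence of $\perf\La_\la=\perf\kk$, we get $\Phi\kk\cong\kk[d_\la]$. The claim now follows from Theorem \ref{cyclotomic}, because $\Phi$ commutes with the $F_i$.
\end{proof}

\subsection{The Serre functor}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Independence of the order is Corollary \ref{orders}. The kernel of $C\to\La$ is nilpotent, so $\sP$ identifies $K_0(\perf\La)$ with $K_0(\perf C)$. Now apply Theorem \ref{cyclotomic}.

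(2) For any order,
$$\Se(C1_\mu)=\sI(\La_\mu^*)\cong\sI\La_\mu.$$
By Lemma \ref{directed}(1), $C^*$ is perfect and generates $\perf C$. Thus $C$ is Iwanaga--Gorenstein and $\Se$ is an autoequivalence. Being a Serre functor, it commutes with all equivalences. We claim that
\begin{equation}\label{claim}
\Se^{h+1}(C1_\mu)\cong C1_\mu[d_\la]\quad\text{for all }\mu.
\end{equation}
Given this, the invertible complex of bimodules representing $\Se^{h+1}[-d_\la]$ is concentrated in degree $0$. It is isomorphic to $C$ as a left module, compatibly with the right action of the $1_\mu$. So $\Se^{h+1}\cong\theta^*[d_\la]$ for an automorphism $\theta$ that fixes every $1_\mu$.

Suppose first that the order is bipartite. Then $\Se(C1_\mu)\cong\cR(C1_\mu)$. Since $\Se$ commutes with $\cR$, we have $\Se^n(C1_\mu)\cong\cR^n(C1_\mu)$ for all $n\geq0$. Theorem \ref{rotation} and Proposition \ref{shift} give \eqref{claim}.

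By Corollary \ref{orders}, it remains to show that \eqref{claim} passes from $C=AB$ to $C'=BA$ along a reflection $\Sigma_J$. The automorphism $\theta$ preserves the $Q_+$-grading, and hence the subalgebra $B$. So $\theta^*$ fixes the module $C\ot_B(1_\mu B)^*$ up to isomorphism. By Proposition \ref{reflection}(2), $\Sigma_J$ sends this module to $(1_\mu C')^*=\Se(C'1_\mu)$. Therefore $\Se^{h+1}[-d_\la]$ fixes $\Se(C'1_\mu)$, and so it fixes $C'1_\mu$.

(3) In positive characteristic, apply (2) over the prime field. There $C$ is a finite ring, so $\theta$ has finite order. Then extend scalars.

Now let $\la$ be minuscule. The quiver in Section \ref{minuscule} has no oriented cycles, so $C$ has finite global dimension. Pass to the basic algebra. There $\theta$ fixes the vertices and multiplies each arrow by a nonzero scalar. The two paths around a square are equal, and they are nonzero by Lemma \ref{pbw}. So they have the same product of scalars. Any two arrows leaving a vertex complete to a square, and $\la$ is the only sink. By induction on the height of $\la-\mu$, the product $c_\mu$ of the scalars along a path from $\mu$ to $\la$ does not depend on the path. Thus $\theta$ is conjugation by $\sum_\mu c_\mu1_\mu$ or by its inverse, and $\theta^*\cong\mathrm{id}$.
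\end{proof}

\begin{thebibliography}{BHLW}

\bibitem[BHLW]{BHLW} A.~Beliakova, K.~Habiro, A.~Lauda and B.~Webster, \emph{Cyclicity for categorified quantum groups}, arXiv:1506.04671.

\bibitem[BGP]{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Br]{Br} J.~Brundan, \emph{On the definition of Kac--Moody 2-category}, Math. Ann. 364 (2016).

\bibitem[Ch]{Ch} F.~Chapoton, \emph{Posets and fractional Calabi--Yau categories}, preprint, 2023.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\fsl_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem[Co]{Co} B.~Cooper, \emph{Formal contact categories}, arXiv:1511.04765.

\bibitem[DJL]{DJL} T.~Dyckerhoff, G.~Jasso and Y.~Lekili, \emph{The symplectic geometry of higher Auslander algebras: symmetric products of disks}, Forum Math. Sigma 9 (2021).

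\bibitem[Go]{Go} T.~Gottesman, \emph{Fractionally Calabi--Yau lattices that tilt to higher Auslander algebras of type $A$}, Adv. Math.

\bibitem[HLLY]{HLLY} I.~Halacheva, A.~Licata, I.~Losev and O.~Yacobi, \emph{Categorical braid group actions and cactus groups}, arXiv:2101.05931.

\bibitem[HI]{HI} M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem[HRW]{HRW} M.~Hogancamp, D.~Rose and P.~Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem[HJ]{HJ} A.~Hohl and K.~Jakob, \emph{Stokes phenomenon of Kloosterman and Airy connections}, arXiv:2404.09582.

\bibitem[HT]{HT} K.~Honda and Y.~Tian, \emph{Contact categories of disks}, J. Symplectic Geom. 20 (2022).

\bibitem[Iy]{Iy} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011).

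\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\fsl(n)$}, Quantum Topol. 1 (2010).

\bibitem[Kle]{Kl} M.~Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau via 2-cluster combinatorics}, arXiv:2603.23354.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).

\bibitem[Rog]{Rog} B.~Rognerud, \emph{The bounded derived categories of the Tamari lattices are fractionally Calabi--Yau}, Adv. Math. 389 (2021).

\bibitem[Rou]{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Ti]{Ti} Y.~Tian, \emph{A categorification of $\mathbf U_q(\fsl(1|1))$ as an algebra}, arXiv:1210.5680.

\bibitem[We]{We} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).

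\bibitem[Yi]{Yi} E.~Y{\i}ld{\i}r{\i}m, \emph{The Coxeter transformation on cominuscule posets}, Algebr. Represent. Theory 22 (2019).

\bibitem[Za]{Za} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}

\end{document}
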